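\documentclass[10pt]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\kkk}{K\times K\times K}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}\par\smallskip\noindent\ignorespaces}

\begin{document}

\title{A Short Proof that Two-Hop Wireless Networks Have Full Degrees of Freedom: ``One Recipe for the Entire Cake''}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Shomorony and Avestimehr that the $\kkk$ wireless network has $K$ degrees of freedom, for time-varying channel gains and for almost all constant ones. A single symbol-by-symbol scheme covers both cases. We keep their relaying rule and change the modulation: each symbol is a randomly weighted sum of many polynomials in the gains, taken from a finite set that does not grow with the power. The required minimum distance then follows from a union bound, so neither Diophantine approximation nor symbol extensions are needed. The proof also gives an explicit sufficient condition: within each hop, the gains should be algebraically independent over the rationals.
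\end{abstract}

\section{Introduction}

When several flows cross a wireless network together, the relays both carry the data and shape the interference. The basic model for this situation is the $\kkk$ network, in which $K$ sources reach $K$ destinations through $K$ relays that cannot cooperate. Shomorony and Avestimehr \cite{SA} proved that this network has $K$ degrees of freedom, as many as it would have with a single $K$-antenna relay.

Their scheme, Aligned Network Diagonalization (AND), rests on a simple idea. The sources send polynomials in the gains of the first hop. Each relay identifies the polynomial it has received and evaluates it again, this time at the inverse of the second-hop matrix. The second hop then undoes the mixing caused by the first.

Most of the effort in \cite{SA} goes into identifying a polynomial from noisy evaluations, and this is done twice. For time-varying channels, the nodes interpolate over a block of channel uses. This calls for a nonvanishing-determinant lemma, thresholds on three kinds of determinants, and control of the forwarded noise. For constant channels there is only one evaluation point. The proof then appeals, through \cite{MGMK}, to the Khintchine--Groshev theorem for nondegenerate manifolds \cite{BKM,Ber}, a deep result of metric number theory.

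In this paper we replace both arguments with one elementary estimate. As the power grows, we leave the set of polynomials fixed and send more of them at once, each with its own random weight. The arithmetic of the gains then enters through a single constant, and a union bound over the weights shows that the constellation is well separated. Since the scheme works within one use of each hop, it does not matter whether the channel changes afterwards. Apart from textbook facts of probability and information theory, everything we use is proved below.

\medskip
\noindent{\bf Related Work:}
\smallskip

The case $K=2$ was settled by Gou et al.\ \cite{Gou}. For general $K$, the only proof we know is that of \cite{SA}; AND is also the subject of part of the monograph \cite{SAbook}. The polynomial substitution at the relays is taken from \cite{SA}, and our Claim~\ref{clm:linear} and Lemma~\ref{lem:generic}(b) are versions of Claim~1 and Lemma~2 there. Signaling along monomials in the gains goes back to Cadambe and Jafar \cite{CJ}, and its form with integer coefficients to Motahari et al.\ \cite{MGMK}. Niesen and Whiting \cite{NW} had relays decode such coefficients in compute-and-forward.

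The closest precedents for our modulation concern the single-hop interference channel. Wu, Shamai and Verd\'u \cite{WSV} superpose many elements of a finite set of polynomial values, with geometric weights $r^\ell$, and rely on Diophantine approximation. Stotz and B\"olcskei \cite{SB} use the same kind of input and obtain an explicit algebraic condition on the gains (see also \cite{Gul}). They avoid Diophantine approximation by invoking Hochman's theorem on self-similar measures \cite{Hoc}. Independent weights make both tools unnecessary here. That independent randomness at each level makes overlaps easier to analyze is familiar in fractal geometry \cite{PSS}. The union bound itself is the classical one behind the convergence half of Groshev's theorem; Niesen and Maddah-Ali \cite{NM} apply such a bound to the channel gains, whereas we apply it to weights chosen by the designer.

\section{Problem Setup}\label{sec:setup}

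We use the model of \cite{SA}, with sources $S_i$, relays $V_i$ and destinations $D_i$, $1\le i\le K$. Collecting the real signals of each layer in a vector, we have at time $t$
\begin{equation}\label{eq:model}
Y_V[t]=H[t]X_S[t]+Z_V[t],\qquad Y_D[t]=G[t]X_V[t]+Z_D[t].
\end{equation}
Here $H_{ji}[t]$ is the gain from $S_i$ to $V_j$, and $G_{ji}[t]$ is the gain from $V_i$ to $D_j$. All noise samples are i.i.d.\ $\mathcal N(0,\sigma^2)$ and independent of the gains and the messages. There are two models for the gains.
\begin{itemize}
\item {\bf Time-varying channels:} The $2K^2$ gains form independent i.i.d.\ processes. Each has an absolutely continuous law with finite second moment.
\item {\bf Constant channels:} $H[t]=H$ and $G[t]=G$ for all $t$.
\end{itemize}
At time $t$, every node knows the gains up to and including time $t$. Logarithms are in base $2$.

\begin{definition}
In a coding scheme of length $n$ and rates $(R_1,\dots,R_K)$, the messages $W_i$ are independent and uniform on sets of size $\lceil 2^{nR_i}\rceil$. In addition to the known gains, $X_{S_i}[t]$ may depend on $W_i$, and $X_{V_j}[t]$ on $Y_{V_j}[1],\dots,Y_{V_j}[t-1]$. Every source and relay must satisfy $\frac1n\sum_{t=1}^n X[t]^2\le P$. Destination $D_i$ estimates $W_i$ from its $n$ received signals and the gains.
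\end{definition}

\begin{definition}
A rate tuple is achievable if it admits schemes for which the probability that some destination errs tends to $0$ as $n\to\infty$. With $C_\Sigma(P)$ the supremum of $\sum_iR_i$ over achievable tuples, the number of degrees of freedom is
\[
d_\Sigma=\lim_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.
\]
\end{definition}

\section{Main Results}

Our goal is to prove the two main theorems of \cite{SA}.

\begin{theorem}\label{thm:tv}
With time-varying channels, the $\kkk$ network has $d_\Sigma=K$.
\end{theorem}

\begin{theorem}\label{thm:const}
With constant channels, the $\kkk$ network has $d_\Sigma=K$ for Lebesgue almost all $(H,G)$.
\end{theorem}

We obtain them as special cases of one statement. Let $\xi=(\xi_{ji})$ be a $K\times K$ matrix of indeterminates, and let $\Z[\xi]$ be the set of polynomials in its entries with integer coefficients. Call a real $K\times K$ matrix $A$ \emph{generic} if $f(A)\neq0$ for every nonzero $f\in\Z[\xi]$, that is, if its entries are algebraically independent over $\mathbb Q$. The following fact is checked in Appendix~\ref{app:generic}.

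\begin{lemma}\label{lem:generic}
(a) Almost every matrix is generic. (b) A generic matrix is invertible, and its inverse is generic.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\{H[t]\}$ and $\{G[t]\}$ be two independent i.i.d.\ sequences of matrices, possibly deterministic. If $H[1]$ and $G[1]$ are generic with probability one, and the entries of $H[1]$ have finite second moments, then $d_\Sigma=K$.
\end{theorem}

By Lemma~\ref{lem:generic}(a), the hypothesis holds for almost all constant $(H,G)$. It also holds for time-varying channels, since a matrix with independent absolutely continuous entries has an absolutely continuous law. Theorems~\ref{thm:tv} and~\ref{thm:const} therefore follow from Theorem~\ref{thm:main}.

The upper bound in Theorem~\ref{thm:main} is the usual cut-set bound, which we include in Appendix~\ref{app:converse}. The next section proves the lower bound.

\section{Achievability Scheme}

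We explain the idea in Section~\ref{sec:overview}, specify the scheme in Section~\ref{sec:scheme}, and compute its rate in Section~\ref{sec:analysis}.

\subsection{Scheme Overview and Intuition}\label{sec:overview}

Ignore the noise for a moment, and let $B=G^{-1}$. Suppose that $S_i$ holds a polynomial $p_i\in\Z[\xi]$ and sends the number $p_i(H)$. Relay $V_j$ receives $u_j(H)$, where $u=\xi p$ is the formal product of the matrix $\xi$ and the vector $p=(p_1,\dots,p_K)^T$. Since $H$ is generic, this number determines the polynomial $u_j$, and the relay can send $u_j(B)$. The destinations receive $GB\,p(B)=p(B)$, and since $B$ is generic, $D_j$ recovers $p_j$. This is AND:
\[
p(H)\ \xrightarrow{\ \text{first hop}\ }\ (\xi p)(H)\ \xrightarrow{\ \text{relays}\ }\ (\xi p)(B)\ \xrightarrow{\ \text{second hop}\ }\ p(B).
\]

With noise, the values of different polynomials must be far apart. If we raise the rate by allowing larger coefficients, we must know how small $f(H)$ can be as the coefficients of $f$ grow. This is the hard Diophantine question.

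We keep the coefficients bounded instead, and send $\sum_{\ell=1}^L\theta_\ell\,p_{i,\ell}(H)$ with $L$ large. The diagram is unaffected, because the channel is linear and all nodes use the same weights $\theta_\ell$. The difference of two received points is now $\sum_\ell\theta_\ell f_\ell(H)$, where each $f_\ell$ lies in a fixed set of $M$ polynomials. The nonzero values $f_\ell(H)$ are bounded away from zero simply because there are finitely many. For independent uniform weights, a given difference is therefore smaller than $\delta$ with probability $O(\delta)$, and there are at most $M^L$ differences. So the minimum distance is about $M^{-L}$ or more, and an amplitude $\sqrt P\approx M^L$ suffices to overcome the noise.

\subsection{A Single Scheme for Time-Varying and Constant Channels}\label{sec:scheme}

Fix an integer $N\ge1$. Let $\mathcal P(a,b)\subset\Z[\xi]$ consist of the polynomials that have degree less than $a$ in each variable and coefficients in $[-b,b]$. The source alphabet, the relay alphabet, and a set containing the differences are
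\[
\U=\mathcal P(N,N)\ \subset\ \V=\mathcal P(N+1,KN)\ \subset\ \F=\mathcal P(N+1,2KN).
\]
Note that $\V-\V\subset\F$. Put $M=|\F|$. Counting coefficients gives
\begin{equation}\label{eq:ratio}
\frac{\log|\U|}{\log M}=\frac{N^{K^2}\log(2N+1)}{(N+1)^{K^2}\log(4KN+1)}\ \longrightarrow\ 1\qquad(N\to\infty).
\end{equation}

For large $P$, let $L$ be the largest integer with $L^4M^L\le\sqrt P$. For fixed $N$,
\begin{equation}\label{eq:L}
L\to\infty\quad\text{and}\quad \frac{L\log M}{\frac12\log P}\to1\qquad(P\to\infty).
\end{equation}
All nodes share a weight vector $\theta\in[0,1]^L$, to be chosen in Section~\ref{sec:analysis}. For a real $K\times K$ matrix $A$ and a tuple $f=(f_1,\dots,f_L)\in\Z[\xi]^L$, define
\begin{equation}\label{eq:phi}
\phi_A(f)=L^2M^L\sum_{\ell=1}^L\theta_\ell\,f_\ell(A).
\end{equation}
Tuples are added, and multiplied by polynomials, coordinate by coordinate.

\begin{claim}\label{clm:linear}
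Let $p_1,\dots,p_K\in\U^L$ and $u_j=\sum_{i}\xi_{ji}\,p_i$. Then $u_j\in\V^L$, and for every $A$,
\begin{equation}\label{eq:linear}
\phi_A(u_j)=\sum_{i=1}^K A_{ji}\,\phi_A(p_i).
\end{equation}
\end{claim}

\begin{proof}
Multiplying by $\xi_{ji}$ raises one degree by one and does not change the size of the coefficients. A sum of $K$ such products has coefficients in $[-KN,KN]$, so $u_j\in\V^L$. By \eqref{eq:phi}, $\phi_A$ is additive and $\phi_A(\xi_{ji}f)=A_{ji}\phi_A(f)$, which gives \eqref{eq:linear}.
\end{proof}

For $t=1,\dots,n-1$, \emph{slot $t$} consists of the first hop at time $t$ and the second hop at time $t+1$. Within slot $t$ we write $H=H[t]$, $G=G[t+1]$ and $B=G^{-1}$, which exists almost surely by Lemma~\ref{lem:generic}(b). The relays are silent at time $1$ and the sources at time $n$. Ties below are broken by a fixed rule.

\runin{Encoding at the sources:}
Source $S_i$ has a symbol $p_i\in\U^L$ for the slot, and sends $\phi_H(p_i)$ at time $t$.

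\runin{Relaying operations:}
Relay $V_j$ finds the $\hat u_j\in\V^L$ for which $\phi_H(\hat u_j)$ is nearest to $Y_{V_j}[t]$, and sends $\phi_B(\hat u_j)$ at time $t+1$.

\runin{Decoding at the destinations:}
Destination $D_j$ outputs the $\hat p_j\in\U^L$ for which $\phi_B(\hat p_j)$ is nearest to $Y_{D_j}[t+1]$.

\medskip
A source or relay whose signal is undefined or exceeds $\sqrt P$ in absolute value sends $0$ instead. The power constraint thus always holds, and no node uses future gains.

\subsection{Performance Analysis}\label{sec:analysis}

\runin{Minimum distance:}
We say that $\theta$ \emph{separates} $A$ if
\begin{equation}\label{eq:sep}
2L<|\phi_A(f)|\le\sqrt P\qquad\text{for every nonzero } f\in\F^L.
\end{equation}
In that case the points $\phi_A(u)$, $u\in\V^L$, lie in $[-\sqrt P,\sqrt P]$ and are more than $2L$ apart. The next claim is the step that replaces both interpolation and Diophantine approximation.

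\begin{claim}\label{clm:sep}
Fix $N$ and a generic $A$. If $\theta$ is uniform on $[0,1]^L$, the probability that $\theta$ separates $A$ tends to $1$ as $P\to\infty$.
\end{claim}

\begin{proof}
Since $\F$ is finite and $A$ is generic, there is a constant $c$, independent of $P$, such that $1/c\le|g(A)|\le c$ for all nonzero $g\in\F$. Once $L\ge c$, every $f\in\F^L$ satisfies $|\phi_A(f)|\le cL^3M^L\le\sqrt P$.

Now fix a nonzero $f\in\F^L$, say with $f_k\ne0$. Given the weights other than $\theta_k$, the number $\phi_A(f)$ is uniform on an interval of length $L^2M^L|f_k(A)|\ge L^2M^L/c$. It therefore falls in $[-2L,2L]$ with probability at most $4c/(LM^L)$. Summing over the fewer than $M^L$ choices of $f$, we see that \eqref{eq:sep} fails with probability at most $4c/L$.
\end{proof}

\runin{Error probability in one slot:}
Call slot $t$ \emph{good} if $\theta$ separates both $H$ and $B$, and the $2K$ entries of $Z_V[t]$ and $Z_D[t+1]$ are at most $L$ in absolute value. Otherwise call it \emph{bad}. This event does not involve the transmitted symbols.

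\begin{claim}\label{clm:good}
In a good slot, $\hat p_j=p_j$ for all $j$.
\end{claim}

\begin{proof}
By \eqref{eq:sep}, no signal in the slot is replaced by $0$. By \eqref{eq:linear} with $A=H$,
\[
Y_{V_j}[t]=\phi_H(u_j)+Z_{V_j}[t].
\]
The noise is less than half the minimum distance, so $\hat u_j=u_j$. By \eqref{eq:linear} with $A=B$, the relays send the vector $B\,(\phi_B(p_1),\dots,\phi_B(p_K))^T$. Since $GB=I$,
\[
Y_{D_j}[t+1]=\phi_B(p_j)+Z_{D_j}[t+1],
\]
and the same distance argument gives $\hat p_j=p_j$.
\end{proof}

Draw $\theta$ uniformly, independently of the gains and the noise. Almost surely, $H$ and $B$ are generic, by hypothesis and Lemma~\ref{lem:generic}(b). By Claim~\ref{clm:sep} and bounded convergence, $\theta$ separates both with probability tending to $1$. The noise condition also holds with probability tending to $1$, because $L\to\infty$. Hence, given $\ep\in(0,1/4)$, for every sufficiently large $P$ there is a fixed $\theta$ for which a slot is bad with probability at most $\ep$. We use this $\theta$ in all slots.

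\runin{Achievable rates:}
It remains to correct the bad slots, which we do with Gilbert's greedy code \cite{Gil}. Let $m=n-1$ and $q=|\U|^L$, and consider words of length $m$ over the alphabet $\U^L$. Select words one at a time, each at Hamming distance more than $4\ep m$ from the previous ones, until no word is left. A ball of radius $4\ep m$ contains at most $2^mq^{4\ep m}$ words (choose the positions to change, then their values). So we select at least $2^{-m}q^{(1-4\ep)m}$ words.

Each source maps its message to one of these words and sends one symbol per slot. Each destination chooses the codeword nearest in Hamming distance to its $m$ outputs. By Claim~\ref{clm:good}, all messages are decoded correctly if at most $2\ep m$ slots are bad. The tuples $(H[t],G[t+1],Z_V[t],Z_D[t+1])$ are i.i.d., so by the law of large numbers this has probability tending to $1$ as $n\to\infty$. Thus, for all sufficiently large $P$,
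\[
C_\Sigma(P)\ \ge\ K\big((1-4\ep)\,L\log|\U|-1\big).
\]
By \eqref{eq:L},
\[
\liminf_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}\ \ge\ K(1-4\ep)\,\frac{\log|\U|}{\log M}.
\]
Letting $\ep\to0$ and $N\to\infty$ and using \eqref{eq:ratio}, we find that the lower limit is at least $K$. Together with Appendix~\ref{app:converse}, this proves Theorem~\ref{thm:main}, and with it Theorems~\ref{thm:tv} and~\ref{thm:const}. \hfill$\square$

\section{Conclusion}

The $K$ degrees of freedom of the $\kkk$ network follow from three elementary facts: the substitution identity \eqref{eq:linear} of \cite{SA}, the count \eqref{eq:ratio}, and the union bound in Claim~\ref{clm:sep}. The only arithmetic property required of the gains is that they satisfy no polynomial relation over the integers. How well they can be approximated by algebraic numbers, and whether they vary in time, plays no role in the degrees of freedom.

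Our scheme is nonlinear. It recovers both theorems in full, but not the further observation of \cite{SA} that linear relaying suffices for time-varying channels. Like the original scheme, it needs exact channel knowledge and approaches its limit slowly. The power at which it starts to work depends on the constant $c$ in Claim~\ref{clm:sep}, and it would be interesting to know how much of the gain survives at moderate power.

\appendices

\section{Proof of Lemma~\ref{lem:generic}}\label{app:generic}

(a) The zero set of a nonzero real polynomial has Lebesgue measure zero, and $\Z[\xi]$ is countable.

(b) Let $A$ be generic. Since $\det\xi$ is a nonzero element of $\Z[\xi]$, the matrix $A$ is invertible. Let $f\in\Z[\xi]$ be nonzero, of total degree $e$. By Cramer's rule, $g(\xi)=(\det\xi)^ef(\xi^{-1})$ belongs to $\Z[\xi]$. It is not the zero polynomial, because $g(A^{-1})=(\det A)^{-e}f(A)\neq0$. Hence $g(A)\ne0$, which means that $f(A^{-1})\ne0$. \hfill$\square$

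\section{The Cut-Set Bound}\label{app:converse}

Consider a scheme with error probability $P_e$. Let $W=(W_1,\dots,W_K)$, and let $\mathcal H$ denote all the gains in the block. Given $\mathcal H$, the destinations' signals depend on $W$ only through the relays' received signals $Y_V^n$. Fano's inequality and data processing give
\[
(1-P_e)\,n\sum_iR_i-1\ \le\ I(W;Y_V^n\mid\mathcal H)\ =\ h(Y_V^n\mid\mathcal H)-h(Z_V^n).
\]
Let $\rho_t=E\big[\|X_S[t]\|^2\mid\mathcal H\big]$, so that $\sum_t\rho_t\le nKP$. With $\|H[t]\|$ the Frobenius norm, the conditional second moment of $Y_{V_j}[t]$ is at most $\sigma^2+\|H[t]\|^2\rho_t$. Since the Gaussian law maximizes entropy for a given second moment, the right-hand side above is at most
\[
\frac K2\sum_{t=1}^nE\log\Big(1+\frac{\|H[t]\|^2\rho_t}{\sigma^2}\Big)\ \le\ \frac{nK}2\Big[\log\Big(1+\frac{E\|H[1]\|^2}{\sigma^2}\Big)+\log(1+KP)\Big],
\]
where we used $1+ab\le(1+a)(1+b)$ for $a,b\ge0$ and Jensen's inequality. Dividing by $n$ and letting $n\to\infty$ with $P_e\to0$ yields $C_\Sigma(P)\le\frac K2\log P+O(1)$ as $P\to\infty$. \hfill$\square$

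\end{document}
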